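\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Complexity of Approximating Pipeline Interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pipeline intervention problem of Arunachaleswaran, Kannan, Roth and Ziani, a designer spends a budget on altering the transition matrices of a layered Markov chain of width $w$ and depth $k$. The aim is to maximize social welfare, or an ex-post or ex-ante maximin objective. The known additive approximation schemes raise $k$ to a power that grows with $w$. We show that this can be avoided. For all three objectives, additive error $\eps$ is achievable in time
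\[
k\cdot(\Lambda/\eps)^{O(w)},\qquad\text{where }\Lambda=\Big(1+\frac{\log k}{w}\Big)^{w},
\]
times a polynomial in the bit length of a single input number. This is nearly linear in the depth for every fixed width, and fixed-parameter tractable in $w$ and $1/\eps$. Under the Exponential Time Hypothesis, the bound is optimal in all three parameters, up to the constant in the exponent, whenever $k\ge w^{O(1)}$ and $\eps\ge 2^{-k/w}$. For instance, at constant accuracy the best possible dependence on the width is $2^{\Theta(w^2\log w)}$. We also give a multiplicative FPTAS for constant width, and show that there the exponent of the input size must be linear in $w$. Our lower bounds need only one starting population, so they apply to social welfare as well.
\end{abstract}

\section{Introduction}

A person's final position in an education or employment system is the result of many transitions. A planner with limited funds has to decide which of them to improve, and these decisions interact: an early improvement is worth little unless later stages build on it. Arunachaleswaran, Kannan, Roth and Ziani~\cite{AKRZ} modeled this as an optimization problem over a Markov chain with $k$ layers of $w$ nodes. Their main result is an additive fully polynomial-time approximation scheme (FPTAS) for constant $w$. It covers the average reward of the population, and the reward of the worst-off starting group with or without randomization.

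The degree of that polynomial is large. For error $\eps$, the running times in the arXiv version of \cite{AKRZ} contain a factor $(k/\eps)^{w^2}$ for social welfare and $(k/\eps)^{w^4}$ for the ex-post maximin value. A more careful count of the same tables lowers these exponents to $2w$ and $2w^2$. Even so, the depth is raised to a power that grows with the width. The cause is that the algorithms round once per layer, and so have to work at precision $\eps/k$.

We ask what the right running time is. The answer is governed by the quantity
\[
\Lambda=\Lambda(w,k)=\Big(1+\frac{\log k}{w}\Big)^{w},
\]
which we call the \emph{effective depth}. (Logarithms are to base two.) It is polynomial in $k$ while $k\le 2^w$, and polylogarithmic in $k$ when $w$ is fixed. Our algorithm needs precision only $\eps/\Lambda^{O(1)}$, and a matching reduction shows that the resulting running time is the true cost of the problem.

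\subsection{Overview of Our Results}
Each result below holds for social welfare, the ex-post maximin value and the ex-ante maximin value. We write $\ell$ for the largest bit length of an input number and $|I|$ for the size of the instance.
\begin{enumerate}
\item We achieve additive error $\eps$ in time $k\,(\Lambda/\eps)^{O(w)}\poly(\ell)$, without exceeding the budget (Theorem~\ref{thm:main}). For every fixed $\gamma>0$ this is at most $2^{O(w^2\log w)}\eps^{-O(w)}k^{1+\gamma}\poly(\ell)$.
\item We prove a matching lower bound (Theorem~\ref{thm:hard}). For $k\ge w^{O(1)}$ and $\eps\ge2^{-k/w}$, an instance with parameters $(w,k,\eps)$ can encode any 3-SAT formula with $\Omega(w\log(\Lambda/\eps))$ clauses. In particular, under the Exponential Time Hypothesis (ETH), neither $2^{O(w^2\log w)}$ nor $\eps^{-O(w)}$ can be improved beyond the constant in the exponent.
\item We give a multiplicative $(1-\eps)$-approximation in time $(|I|/\eps)^{O(w)}$ (Theorem~\ref{thm:short}). When some edges are non-malleable, the multiplicative guarantee of \cite{AKRZ} takes time polynomial in the ratio of the largest reward to the initial welfare, which can be exponentially large or infinite. Under ETH, time $|I|^{\Omega(w)}$ is necessary even for a factor of two (Corollary~\ref{cor:eth}).
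\item We show that exact optimization is NP-hard at width $7$, and that achieving additive error $1/2$ is NP-hard at unbounded width (Corollary~\ref{cor:np}). The hardness result of \cite{AKRZ} concerns only the ex-post maximin value, although it has the advantage of constant depth.
\end{enumerate}

\subsection{Related Work}
The closest work is \cite{AKRZ}, and we know of no later improvement to its algorithms. Like its authors, we use dynamic programming with a linear program for a single layer. Our tables are approximate Pareto sets in the sense of Papadimitriou and Yannakakis~\cite{PY}. The simple algorithm of Section~\ref{sec:short} is in the style of label-based schemes for multiobjective shortest paths~\cite{TZ}. The algorithm of Section~\ref{sec:long} merges and prunes along a binary tree, a pattern that goes back to Bentley and Saxe~\cite{BS}. The new ingredient is a pruning rule that describes a product of matrices by $O(w)$ numbers, with an error that can be analyzed without summing over layers.

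The effective depth comes from the \emph{coin problem}, which asks how small a bias a read-once branching program can detect; see Brody and Verbin~\cite{BV} and Steinberger~\cite{St}. Steinke, Vadhan and Wan~\cite[Theorem B.1]{SVW} showed that the first-order Fourier coefficients of a program of width $w$ and length $n$ have total absolute value $O(\log n)^{w-2}$. Agrawal~\cite{Ag} discusses the relation between the two kinds of bound. Our Lemma~\ref{lem:perturb} is an adaptation of the proof in \cite{SVW}, and serves only as a tool. For the lower bound we use a version of the read-once AND--OR formulas of O'Donnell and Wimmer~\cite{OW} and Amano~\cite{Am}, which solve the coin problem (see \cite{LSSTV} for an account).

Finally, our reduction passes through finite-horizon unobservable Markov decision processes. These are known to be hard when the number of states is unbounded~\cite{PT,LGM}, as is optimization over transition kernels with general coupled constraints~\cite{WKR}. In a pipeline, the only constraint that couples different nodes is the budget. The main step of our reduction shows that this one constraint can simulate such a process with a constant-factor increase in width.

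\section{Model}

We use the model of \cite{AKRZ}. There are layers $L_1,\dots,L_k$, where $k\ge2$, each with at most $w$ nodes. Stochastic matrices have columns that sum to one, and $M_t(j,i)$ is the probability of moving from $i\in L_t$ to $j\in L_{t+1}$. An instance specifies initial matrices $M_1^0,\dots,M_{k-1}^0$, a set of \emph{malleable} edges, a distribution $D_1$ on $L_1$, a nonnegative reward vector $R$ on $L_k$, and a budget $B\ge0$. All numbers are rational. We rescale so that $\|R\|_\infty=1$, so additive errors are relative to the largest reward.

A stochastic matrix $M_t$ is \emph{admissible} if it agrees with $M_t^0$ on all non-malleable edges. Its cost is
\[
c_t(M_t)=\sum_{i,j}|M_t(j,i)-M^0_t(j,i)|.
\]
A \emph{plan} is a sequence $M=(M_1,\dots,M_{k-1})$ of admissible matrices. It is \emph{feasible} if $\sum_tc_t(M_t)\le B$, and $\cF$ denotes the set of feasible plans. The \emph{value vector} of a plan is
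\[
v(M)=M_1^\top\cdots M_{k-1}^\top R .
\]
Its $j$-th entry is the expected reward of an individual who starts at node $j$. Inequalities between vectors are coordinatewise. When describing algorithms, we pad every layer to exactly $w$ nodes and ignore the dummy nodes in the objective. We also assume that $\eps\le1/2$ is a power of two.

\subsection{Optimization Problems of Interest}
The social welfare, ex-post maximin and ex-ante maximin problems are, respectively,
\[
\max_{M\in\cF}D_1^\top v(M),\qquad
\max_{M\in\cF}\ \min_{j\in L_1}v(M)_j,\qquad
\max_{Q}\ \min_{j\in L_1}\E_{M\sim Q}[v(M)_j],
\]
where $Q$ ranges over distributions on $\cF$. We write $OPT$ for the optimal value of the problem under discussion. The three values coincide when $L_1$ is a single node.

\section{Algorithmic Preliminaries}

\paragraph{Covers.}
We treat the three objectives together by approximating the set of achievable value vectors.

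\begin{definition}
A finite set $\cP\subseteq\cF$ is a \emph{$(\mu,\nu)$-cover} if for every $M\in\cF$ there is $M'\in\cP$ with $v(M')\ge(1-\mu)v(M)-\nu\one$.
\end{definition}

\begin{claim}\label{clm:cover}
Given a $(\mu,\nu)$-cover and its value vectors, a solution of value at least $(1-\mu)OPT-\nu$ can be found for each objective, in time polynomial in the total size of those vectors.
\end{claim}
\begin{proof}
For the first two objectives, take the best member of $\cP$. For the third, finding the best distribution on $\cP$ is a linear program. Replacing each plan drawn from an optimal $Q$ by the first member of $\cP$ that covers it shows that this program has the stated value.
\end{proof}

\paragraph{Discretization.}
For $\delta,\eta\in(0,1)$, let $G(\delta,\eta)=\{0\}\cup\{(1+\delta)^{-j}:0\le j\le J\}$, where $J$ is the least integer with $(1+\delta)^{-J}\le\eta$. This grid has $O(\delta^{-1}\log(2/\eta))$ points. If $\underline x$ and $\overline x$ are the results of rounding $x\in[0,1]$ down and up to the grid, then
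\begin{equation}\label{eq:grid}
\underline x\le x\le\overline x\le(1+\delta)\underline x+\eta .
\end{equation}

\paragraph{The Effective Depth.}
We will use the bounds
\begin{equation}\label{eq:Lambda}
\max\big\{1+\log k,\ \min\{k,2^w\}\big\}\ \le\ \Lambda\ \le\ \min\{k^2,(1+\log k)^w\}.
\end{equation}
They follow from Bernoulli's inequality, from $1+x\ge2^x$ on $[0,1]$, and from $1+x\le e^x$. The next lemma explains why $\Lambda$ appears.

\begin{definition}
A stochastic matrix $A'$ is a \emph{$\theta$-perturbation} of a stochastic matrix $A$ if $|A'(j,i)-A(j,i)|\le\theta A(j,i)$ for all $i,j$.
\end{definition}

\begin{lemma}\label{lem:perturb}
Let $0<\theta\le1/2$ and $R\in[0,1]^w$. For $t\in[n]$, let $A_t'$ be a $\theta$-perturbation of a $w\times w$ stochastic matrix $A_t$. Then for every $j$,
\[
\big|R^\top A_n'\cdots A_1'e_j-R^\top A_n\cdots A_1e_j\big|\le\theta\Big(9+\frac{2\log n}{w}\Big)^{2w}.
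\]
\end{lemma}

Adding up the errors of the individual layers would give only $\theta n$. The proof is in Appendix~\ref{app:perturb}.

\section{Short Pipelines and Multiplicative Approximation}\label{sec:short}

\subsection{A Dynamic Programming Algorithm over Value Vectors}

We begin with a simple algorithm, which suffices when $k\le2^w$. The later layers affect the earlier ones only through the expected reward of each node. So the algorithm works backwards, and records for each target vector of such rewards the cheapest way it has found of reaching the target.

\begin{algorithm}[ht]
\KwIn{An instance, and a finite grid $G\subseteq[0,1]$ containing $0$.}
The table of layer $k$ holds the empty plan, with label $R$ and cost $0$.\\
\For{$t=k-1,\dots,1$ and every $u\in G^w$}{
For each label $u'$ in the table of layer $t+1$, solve a linear program to find a cheapest admissible $M_t$ with $M_t^\top u'\ge u$, and prepend it to the partial plan labeled $u'$.\\
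Store the cheapest of these partial plans, if there is one, with label $u$.
}
\Return the plans in the table of layer $1$ that cost at most $B$.
\caption{Dynamic Program over Value Vectors.}\label{alg:short}
\end{algorithm}

\subsection{Running Time and Approximation Guarantees}

\begin{theorem}\label{thm:short}
For each of the three objectives, Algorithm~\ref{alg:short} with a suitable grid yields
\begin{enumerate}
\item[(a)] value at least $OPT-\eps$ in time $(k/\eps)^{O(w)}\poly(\ell)$;
\item[(b)] value at least $(1-\eps)OPT$ in time $(|I|/\eps)^{O(w)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that rounding down to $G$ satisfies $\underline x\ge(1-\delta)x-\eta$. By backward induction, a partial plan stored with label $u$ has value vector at least $u$. Given $M\in\cF$, let $u_k=R$, and let $u_t$ be $M_t^\top u_{t+1}$ rounded down. Again by induction, the label $u_t$ is present at layer $t$ with cost at most $\sum_{s\ge t}c_s(M_s)$, and
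\[
u_t\ge(1-\delta)^{k-t}M_t^\top\cdots M_{k-1}^\top R-(k-t)\eta\one .
\]
Hence the output is a $(k\delta,k\eta)$-cover. The algorithm solves at most $k|G|^{2w}$ linear programs.

For (a), let $G$ consist of the multiples of $\eps/k$, so that $\delta=0$ and $\eta=\eps/k$, and apply Claim~\ref{clm:cover}.

For (b) we need a lower bound on a nonzero optimum. The case $B=0$ is trivial, so let $B>0$. Obtain $U_t$ from $M_t^0$ by spreading the malleable mass of each column evenly over that column's malleable edges. Put $\theta=\min\{1/2,B/(2wk)\}$ and $\bar M_t=(1-\theta)M_t^0+\theta U_t$. The plan $\bar M$ is feasible. Every entry that is positive in some admissible matrix is at least $\theta2^{-\ell}/w$ in $\bar M$. Positive rewards are at least $2^{-2\ell}$ after rescaling, and positive entries of $D_1$ are at least $2^{-\ell}$. Comparing paths to a positive reward, we find that for each objective either $OPT=0$, or $\bar M$ has value at least
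\[
\zeta=2^{-3\ell}(\theta2^{-\ell}/w)^k .
\]
Take $G=G(\eps/(2k),\,\eps\zeta/(2k))$. By \eqref{eq:grid} and Claim~\ref{clm:cover}, we obtain value at least $(1-\eps/2)OPT-\eps\zeta/2$, which is at least $(1-\eps)OPT$ when $OPT>0$. The number of grid points and their bit lengths are polynomial in $|I|/\eps$.
\end{proof}

\section{Long Pipelines}\label{sec:long}

\subsection{A Dynamic Programming Algorithm over Blocks}

In this section $k>2^w$. We append non-malleable identity matrices so that the number of transitions is $n=2^h<2k$. For $0\le i\le h$, a \emph{block of level $i$} is one of the $n/2^i$ consecutive groups of $2^i$ transitions.

The algorithm keeps a short table of partial plans for each block, and builds it from the tables of the block's two halves. We cannot afford to index a table by the $w^2$ entries of the product matrix, since this would put $w^2$ in the exponent of $1/\eps$. Instead we index it by a coarse guess of the value vector at the end of the block, together with two statistics for each column.

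Let $\delta$ and $\eta$ be powers of two that satisfy the following inequalities, and are within a constant factor of equality:
\begin{equation}\label{eq:params}
\delta\le\frac{\eps}{8(h+1)\Lambda^8},\qquad \eta\le\frac{\eps}{10wn(h+1)} .
\end{equation}
Let $G=G(\delta,\eta)$.

\begin{definition}
A \emph{profile} is a linear order $\prec$ on $[w]$ together with a vector $u\in[0,1]^w$ whose first entry in this order is $0$ and whose successive increments lie in $G$. For a distribution $\pi$ on $[w]$ and a \emph{pivot} $r\in[w]$, let
\[
U_r(\pi)=\sum_{j\succ r}\pi_j(u_j-u_r),\qquad V_r(\pi)=\sum_{j\prec r}\pi_j(u_r-u_j).
\]
A \emph{type} consists of a profile and a triple $(r_i,a_i,b_i)\in[w]\times G\times G$ for each $i\in[w]$. A stochastic matrix \emph{has} this type if, for every $i$, its $i$-th column $\pi$ satisfies
\begin{equation}\label{eq:type}
\sum_{j\prec r_i}\pi_j\le\frac12,\qquad\sum_{j\succ r_i}\pi_j\le\frac12,\qquad U_{r_i}(\pi)\ge a_i,\qquad V_{r_i}(\pi)\le b_i .
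\end{equation}
\end{definition}

A matrix may have many types. For a fixed type, the conditions \eqref{eq:type} are linear in the matrix. The number of types is
\[
Z\le w!\,|G|^{w-1}(w|G|^2)^w\le(w|G|)^{3w}.
\]

\begin{algorithm}[ht]
\KwIn{An instance with $n=2^h$ transitions, and the grid $G$.}
\For{every transition $t$ and every type $\tau$}{
Solve a linear program to find a cheapest admissible $M_t$ of type $\tau$. If there is one, store it in the table of the level-$0$ block $\{t\}$.
}
\For{$i=1,\dots,h$, every block of level $i$, and every type $\tau$}{
Form all concatenations of an entry from the table of the block's first half with an entry from the table of its second half.\\
Among those whose product matrix has type $\tau$, store a cheapest one, if any.
}
\Return the plans in the table of the level-$h$ block that cost at most $B$.
\caption{Dynamic Program over Blocks.}\label{alg:long}
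\end{algorithm}

\subsection{Running Time and Approximation Guarantees}

Together, the two algorithms give our main upper bound.

\begin{theorem}\label{thm:main}
For all $w,k,\eps$ and each of the three objectives, a feasible solution of value at least $OPT-\eps$ can be computed deterministically in time $k\,(\Lambda/\eps)^{O(w)}\poly(\ell)$.
\end{theorem}

We have $\Lambda^{O(w)}\le(2\log k)^{O(w^2)}$, and $(\ln k)^m\le(m/\gamma)^mk^\gamma$ for all $m,\gamma>0$. This gives the following.

\begin{corollary}
For every fixed $\gamma>0$, the running time is at most $2^{O(w^2\log w)}\eps^{-O(w)}k^{1+\gamma}\poly(\ell)$.
\end{corollary}

The proof of the theorem rests on an exchange lemma. It says that replacing a matrix by another of the same type causes an error that a small perturbation can almost entirely undo.

\begin{lemma}\label{lem:exchange}
For every stochastic matrix $A$ and every $v\in[0,1]^w$, there is a type $\tau$ of $A$ with the following property. Every stochastic matrix $A'$ of type $\tau$ has a $4\delta$-perturbation $A''$ such that
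\[
A''^\top v\ge A^\top v-5w\eta\one .
\]
\end{lemma}

\begin{proof}
Let $\prec$ sort the entries of $v$ in nondecreasing order. Define $u$ by starting at $0$ and rounding each successive increment of $v$ down to $G$. This is a profile, and by \eqref{eq:grid}, whenever $i\succ j$,
\[
u_i-u_j\le v_i-v_j\le(1+\delta)(u_i-u_j)+w\eta .
\]
Hence, for every distribution $\sigma$ and every pivot $r$,
\begin{equation}\label{eq:sandwich}
U_r(\sigma)-(1+\delta)V_r(\sigma)-w\eta\ \le\ \sigma^\top v-v_r\ \le\ (1+\delta)U_r(\sigma)-V_r(\sigma)+w\eta .
\end{equation}

Consider column $i$ of $A$, and call it $\pi$. Let $r=r_i$ be a median of $\pi$ in the order $\prec$. Write $U=U_r(\pi)$ and $V=V_r(\pi)$, and set $a_i=\underline U$ and $b_i=\overline V$. Doing this for every column defines a type $\tau$ of $A$.

Now let $\pi'$ be column $i$ of a matrix of type $\tau$, and write $U'=U_r(\pi')$ and $V'=V_r(\pi')$. By \eqref{eq:grid} and \eqref{eq:type},
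\[
U\le(1+\delta)U'+\eta,\qquad V'\le(1+\delta)V+\eta .
\]
Set $s_j=1$ for $j\succ r$ and $s_j=-1$ for $j\prec r$. Since $r$ is a median of $\pi'$, the masses on its two sides differ by at most $\pi'_r$. So we can choose $s_r\in[-1,1]$ with $\sum_js_j\pi'_j=0$. Then $\pi''_j=(1+4\delta s_j)\pi'_j$ is a distribution, with $U_r(\pi'')=(1+4\delta)U'$ and $V_r(\pi'')=(1-4\delta)V'$. Using \eqref{eq:sandwich} twice, together with $(1+\delta)^2\le1+4\delta$, we obtain
\begin{align*}
\pi''^\top v-v_r&\ge(1+4\delta)U'-(1+\delta)(1-4\delta)V'-w\eta\\
&\ge\big((1+\delta)U-2\eta\big)-(V+\eta)-w\eta\\
&\ge\pi^\top v-v_r-(2w+3)\eta .
\end{align*}
The distributions $\pi''$ are the columns of $A''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\le2^w$, then $\Lambda\ge k$ by \eqref{eq:Lambda}, and Theorem~\ref{thm:short}(a) applies. So let $x=(\log k)/w>1$. Then $9+2(\log n)/w\le11+2x\le(1+x)^4$, and the bound in Lemma~\ref{lem:perturb} is at most $\theta\Lambda^8$ for products of up to $n$ matrices.

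We show that Algorithm~\ref{alg:long} returns a $(0,\eps)$-cover. Start from any $M\in\cF$. We modify it in phases $i=0,\dots,h$, so that after phase $i$ its restriction to each block of level $i$ is a table entry.

Consider phase $i$. Let $A_1,\dots,A_q$ be the products of the current plan over the blocks of level $i$. Let $z_{q+1}=R$ and $z_p=A_p^\top z_{p+1}$, so that $z_1$ is the current value vector. Apply Lemma~\ref{lem:exchange} to each pair $(A_p,z_{p+1})$ to get a type $\tau_p$. The current restriction to block $p$ was one of the candidates for type $\tau_p$: for $i=0$ because it is admissible, and for $i>0$ because both of its halves are table entries. So the table holds an entry of type $\tau_p$ that costs no more. Let $A_p'$ be its product. We substitute these entries in all blocks at once, and the plan stays feasible.

Let $A_p''$ be the perturbation of $A_p'$ given by Lemma~\ref{lem:exchange}. It is used only in the analysis, and need not be admissible. We have $A_p''^\top z_{p+1}\ge z_p-5w\eta\one$ for all $p$, and therefore
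\[
A_1''^\top\cdots A_q''^\top R\ge z_1-5wn\eta\one .
\]
By Lemma~\ref{lem:perturb} and \eqref{eq:params}, the new value vector satisfies
\[
A_1'^\top\cdots A_q'^\top R\ \ge\ z_1-(5wn\eta+4\delta\Lambda^8)\one\ \ge\ z_1-\frac{\eps}{h+1}\one .
\]
After phase $h$, the plan belongs to the output, and each coordinate of its value vector has dropped by at most $\eps$. We round the value vectors of the output down to multiples of $\eps$ and apply Claim~\ref{clm:cover}. The total error is at most $2\eps$, so it suffices to run the algorithm with $\eps/2$.

It remains to bound the running time. Since $w\le\log k\le\Lambda$, both $|G|$ and the bit lengths of the grid points are $(\Lambda/\eps)^{O(1)}$. Hence $Z=(\Lambda/\eps)^{O(w)}$. At level $0$ we solve $nZ$ linear programs, and their solutions have at most $b=\poly(\ell,\Lambda/\eps)$ bits. Each higher block requires at most $Z^2$ matrix products and $Z^3$ type tests. We store each entry as two pointers, its product over a common denominator, and its cost. For a block of $m$ transitions these numbers have $O(mb)$ bits. With fast integer multiplication, a whole level therefore takes time $nZ^3\poly(b,w,\log n)$. There are $h+1=O(\Lambda)$ levels. The final application of Claim~\ref{clm:cover} involves at most $Z$ rounded vectors.
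\end{proof}

\begin{remark}
The proof uses only two properties of the costs: they add up over layers, and we can minimize $c_t$ subject to linear constraints. So Theorem~\ref{thm:main} also holds when, for example, each edge has its own nonnegative price.
\end{remark}

\section{Hardness of Approximation}

We now show that Theorem~\ref{thm:main} is tight. All pipelines in this section have one starting node and rewards $0$ and $1$, so the three objectives coincide.

\paragraph{The Reduction}
We go through an intermediate model. A \emph{switching network} of width $q$ and length $n$ has states $[q]$, start state $1$, a set of accepting states, and two stochastic matrices $A_t^0,A_t^1$ for each $t\in[n]$. On input $x\in\{0,1\}^n$, it runs the Markov chain with matrices $A_1^{x_1},\dots,A_n^{x_n}$. Its \emph{value} is the maximum, over $x$, of the probability of ending in an accepting state.

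The reduction has three steps. First we encode a formula in a narrow network with a very small gap. Then we amplify the gap. Finally we simulate the network by a pipeline. The first two steps adapt standard constructions, and their proofs are in Appendices~\ref{app:base} and~\ref{app:amplify}.

\begin{lemma}\label{lem:base}
Given a 3-CNF formula with $N$ clauses and an integer $1\le\kappa\le N$, we can construct in polynomial time a switching network of width $2\kappa+1$ and length $O(N)$, and a rational $\beta\in(0,1)$ with $\log(1/\beta)=O(N/\kappa+\log N)$, with the following property. The value is at least $1/2$ if the formula is satisfiable, and at most $(1-\beta)/2$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:amplify}
Let $\lambda\ge6$ and $d\ge1$ be integers with $(\lambda/6)^d\beta\ge1$. A network of width $q$ and length $n$ can be transformed into one of width $q+2d+2$ and length $O(4^{\lambda d}n)$, in time polynomial in its size and in $4^{\lambda d}$. The new value is at least $0.99$ if the old value is at least $1/2$, and at most $0.01$ if the old value is at most $(1-\beta)/2$.
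\end{lemma}

The third step faces two obstacles. A network applies the same bit $x_t$ in every state, whereas a designer can treat each node separately. A designer can also neglect one part of the pipeline and spend the savings on another. We overcome both by making every node compulsory to repair, and by repeating the construction until neglect costs more than it can gain.

\begin{lemma}\label{lem:transfer}
Consider a network of width $q\ge2$, length $n$ and value $p$. Let $0<\gamma\le1/(2n)$ be rational, let $\rho=\gamma^2/(16q)$, and let $m\ge1$ be an integer. In time polynomial in $m$ and the size of the other data, we can construct a pipeline of width $2q+1$ and depth $m(4n+1)+1$ such that
\[
\big(1-\rho(1-p+2n\gamma)\big)^m\ \le\ OPT\ \le\ \exp\big(-m\rho(1-p-2n\gamma)\big).
\]
\end{lemma}

\begin{proof}
Every layer after the first contains a dead node $\bot$, which leads to the next dead node with probability one. Edges are non-malleable unless we say otherwise. The pipeline consists of $m$ \emph{rounds}. Each round starts at a node labeled $1$, and has $n$ \emph{stages} followed by a closing transition. Stage $t$ consists of four transitions.
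\begin{enumerate}
\item \emph{Scatter.} From node $i\in[q]$, the individual moves to node $i$ with probability $1-\gamma$, and to a uniformly random node of $[q]$ with probability $\gamma$.
\item \emph{Choose.} Node $i$ has malleable edges to $(i,0)$, $(i,1)$ and $\bot$, with all mass initially on $\bot$. Let $y_{i,0}$ and $y_{i,1}$ be the masses that a plan puts on the first two.
\item \emph{Move.} Node $(i,b)$ leads to a \emph{gate} $\mathsf g_b$ with probability $\gamma$, and to node $j\in[q]$ with probability $(1-\gamma)A_t^b(j,i)$.
\item \emph{Pass.} Node $j\in[q]$ leads to node $j$. Gate $\mathsf g_b$ has malleable edges to node $1$ and to $\bot$, with all mass initially on $\bot$. Let $z_b$ be the mass that a plan puts on the first.
\end{enumerate}
In the closing transition, an individual at a rejecting state moves to $\bot$ with probability $\rho$. All other live individuals move to the start of the next round or, after the last round, to a node of reward $1$. The last dead node has reward $0$. The budget is $B=2(q+1)nm$. The value of a plan is the product, over rounds, of the probability of surviving the round given that one starts it alive.

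\emph{Lower bound.} Let $x$ be an optimal input. In stage $t$ of every round, set $z_{x_t}=1$ and $y_{i,x_t}=1$ for all $i$, and set the other variables to zero. This costs exactly $B$, and nobody dies during a stage. The individual follows the network unless she is scattered or sent to a gate, which has probability at most $2n\gamma$ per round. So she survives each round with probability at least $1-\rho(1-p+2n\gamma)$.

\emph{Upper bound.} Fix a feasible plan. Define the \emph{surplus} and the \emph{defect} of a stage by
\[
s=\sum_{i,b}y_{i,b}+z_0+z_1-(q+1),\qquad f=\sum_i(1-y_{i,0}z_0-y_{i,1}z_1).
\]
The stage costs $2(q+1+s)$, so the surpluses of all stages sum to at most zero. Every summand of $f$ lies in $[0,1]$. We also have
\[
0\le\sum_i(1-y_{i,0}-y_{i,1})\le f\qquad\text{and}\qquad1-z_0-z_1\le f .
\]
It follows that $s\ge-2f$ and $z_0+z_1\le1+s+f$.

Choose a bit $x$ with $z_x\ge z_{1-x}$. We claim that
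\begin{equation}\label{eq:decode}
1-y_{i,x}\le2s+8f\qquad\text{for all }i .
\end{equation}
If $s+f>1/2$, the right side exceeds one. Otherwise $z_{1-x}\le3/4$, so
\[
f\ge1-y_{i,x}-\tfrac34(1-y_{i,x})=\tfrac14(1-y_{i,x}).
\]
Since $2s+4f\ge0$, this gives \eqref{eq:decode}.

Now fix a round with total surplus $S$ and total defect $F$, and condition on starting it alive. Let $\phi$ be the probability of dying during its stages. In each stage, the individual is at any given node $i$ after scattering with probability at least $(1-\phi)\gamma/q$. From there she dies within the stage with probability
\[
1-y_{i,0}-y_{i,1}+\gamma\sum_by_{i,b}(1-z_b)\ \ge\ \gamma(1-y_{i,0}z_0-y_{i,1}z_1).
\]
Summing over nodes and stages gives $\phi\ge(1-\phi)\gamma^2F/q$. Since $\gamma^2F/q\le\gamma^2n\le1$, we conclude that
\[
\phi\ge\gamma^2F/(2q)=8\rho F .
\]

Next, couple the individual with a run of the network on the bits $x$ chosen for the stages of this round. By \eqref{eq:decode}, a stage breaks the coupling with probability at most $2\gamma+2s+8f$. So she reaches the closing transition at a rejecting state with probability at least $1-p-2n\gamma-2S-8F$. Her probability of surviving the round is therefore at most
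\begin{align*}
1-8\rho F-\rho(1-p-2n\gamma-2S-8F)&=1-\rho(1-p-2n\gamma)+2\rho S\\
&\le\exp\big(-\rho(1-p-2n\gamma)+2\rho S\big).
\end{align*}
Multiply over the rounds, and use that the values of $S$ sum to at most zero.
\end{proof}

Skipping the amplification step gives the following family of instances.

\begin{corollary}\label{cor:basic}
Given a 3-CNF formula with $N$ clauses and $1\le\kappa\le N$, we can compute rationals $a,\Delta\in(0,1)$ with $\log(1/\Delta)=O(N/\kappa+\log N)$ such that the following holds. For every $m\ge1$, we can construct in time $\poly(N,m)$ a pipeline of width $4\kappa+3$ and depth $O(mN)$, with $OPT\ge(a+\Delta)^m$ if the formula is satisfiable and $OPT\le a^m$ otherwise.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the network of Lemma~\ref{lem:base}, with $\gamma=\beta/(16n)$. Put $a=1-\rho(\frac12+\frac\beta4)$ and $\Delta=\rho\beta/8$. If $p\ge1/2$, then $1-\rho(1-p+2n\gamma)\ge a+\Delta$. If $p\le(1-\beta)/2$, then, since $\rho\le\beta/4$,
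\[
\exp\big(-\rho(1-p-2n\gamma)\big)\le1-\rho\Big(\frac12+\frac{3\beta}8\Big)+\frac{\rho^2}2\le a .\qedhere
\]
\end{proof}

\paragraph{Formal Hardness Result}
Theorem~\ref{thm:main} runs in time $k\cdot2^{O(w\log(\Lambda/\eps))}\poly(\ell)$. The next theorem shows that the exponent matches, up to a constant factor, the size of the formulas that such an instance can encode.

\begin{theorem}\label{thm:hard}
There are absolute integer constants $C$ and $w_0$ with the following property. Let $w\ge w_0$, $k\ge w^C$ and $2^{-k/w}\le\eps\le1/2$. Given a 3-CNF formula with
\[
N\le\frac wC\log\frac\Lambda\eps
\]
clauses, we can construct in time $\poly(k)$ a pipeline of width at most $w$ and depth $k$, and a rational number $a$, such that $OPT>a+\eps$ if the formula is satisfiable and $OPT\le a$ otherwise.
\end{theorem}

\begin{proof}
The constants hidden in $O(\cdot)$ below do not depend on $C$. We choose $C$ large, and then $w_0$ large in terms of $C$. It suffices to reach depth at most $k$, since we can append identity layers.

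Let $\kappa=\lfloor w/20\rfloor$, $P=\log(\Lambda/\eps)$ and $h=\min\{w,\log k\}$. By \eqref{eq:Lambda}, $P\ge h\ge C\log w$. In particular $wP/C\ge\kappa$, so by repeating clauses we may assume that $N\ge\kappa$. Moreover,
\begin{equation}\label{eq:small}
N/\kappa+\log N\le40P/C+\log w+\log P=O(P/C).
\end{equation}

\emph{Case 1: $1/\eps\ge\Lambda$.} Here $P\le2\log(1/\eps)\le2k/w$, so $N\le2k/C$. Apply Corollary~\ref{cor:basic} with $m=1$. The width is $4\kappa+3\le w$ and the depth is $O(N)\le k$. By \eqref{eq:small}, $\log(1/\Delta)=O(P/C)<\log(1/\eps)$, so $\Delta>\eps$.

\emph{Case 2: $1/\eps<\Lambda$.} Let $y=(\log k)/h\ge1$. If $h=w$, then $\log\Lambda=h\log(1+y)$. Otherwise $y=1$ and $\log\Lambda\le2\log k=2h$. In both situations,
\[
P\le2\log\Lambda\le4h\log(1+y),\qquad\text{and also}\qquad P\le4\log k .
\]
Take the network of Lemma~\ref{lem:base}, for which $\log(1/\beta)=O(P/C)$ by \eqref{eq:small}. Set $\lambda=6\lceil1+y\rceil\le18y$, and let $d$ be the least integer with $(\lambda/6)^d\beta\ge1$. Then
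\[
d\le1+\frac{\log(1/\beta)}{\log(1+y)}=O(h/C),\qquad\lambda d=O\big((\log k)/C\big).
\]
By \eqref{eq:small}, $N=k^{O(1/C)}$. So Lemma~\ref{lem:amplify} gives a network of width $q=2\kappa+2d+3\le w/4$ and length $n=k^{O(1/C)}$. Its value is at least $0.99$ if the formula is satisfiable, and at most $0.01$ otherwise.

Apply Lemma~\ref{lem:transfer} with $\gamma=1/(200n)$ and $m=3/\rho$, which is an integer. The width is $2q+1\le w$. Since $q\le k^{1/C}$, the depth is $O(qn^3)=k^{O(1/C)}\le k$. If the formula is satisfiable, then $OPT\ge(1-0.02\rho)^m\ge0.94$. Otherwise $OPT\le e^{-2.94}<0.06$. We take $a=0.06$.
\end{proof}

We use ETH in the following form~\cite{IP,IPZ}: for some $s>0$, no deterministic algorithm decides 3-SAT on formulas with $N$ clauses in time $O(2^{sN})$.

\begin{corollary}\label{cor:eth}
Under ETH, there is $c>0$ such that the following statements hold for each of the three objectives.
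\begin{enumerate}
\item[(a)] For every sufficiently large fixed $w$, no algorithm achieves additive error $\eps$ in time $\eps^{-cw}|I|^{O(1)}$.
\item[(b)] No algorithm achieves additive error $1/2$ in time $2^{cw^2\log w}|I|^{O(1)}$.
\item[(c)] For every sufficiently large fixed $w$, no algorithm achieves value $OPT/2$ in time $O(|I|^{cw})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we decide a formula with $N$ clauses by running the algorithm and evaluating the solution that it returns.

For (a), apply Theorem~\ref{thm:hard} with $\eps=2^{-\lceil CN/w\rceil}$ and $k=\max\{w^C,w\lceil CN/w\rceil\}$. Then $|I|=\poly(N)$ and $\eps^{-cw}=O(2^{cCN})$.

For (b), let $w$ be the least integer with $w^2\log(1+w)\ge CN$, and let $k=2^{w^2}$. Then $\log\Lambda=w\log(1+w)$, so Theorem~\ref{thm:hard} applies with $\eps=1/2$ once $N$ is large. We have $|I|=2^{O(w^2)}=2^{o(N)}$ and $w^2\log w=O(N)$.

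For (c), apply Corollary~\ref{cor:basic} with $\kappa=\lfloor w/20\rfloor$ and $m=\lceil2/\Delta\rceil$. The two thresholds differ by a factor of at least $1+m\Delta\ge3$. The instance is constructed in time $2^{O(N/w)}N^{O(1)}$, which also bounds its size.

The total time is $2^{O(cN)+o(N)}$ in (a) and (b), and $2^{O((c+1/w)N)+o(N)}$ in (c). This contradicts ETH when $c$ is small and $w$ is large.
\end{proof}

\begin{corollary}\label{cor:np}
For each of the three objectives, exact optimization is NP-hard at width $7$. When the width is unbounded, achieving additive error $1/2$ is NP-hard.
\end{corollary}

\begin{proof}
For the first statement, use Corollary~\ref{cor:basic} with $\kappa=m=1$. For the second, use Theorem~\ref{thm:hard} with $w=\max\{N,w_0\}$, $k=w^C$ and $\eps=1/2$.
\end{proof}

\begin{remark}
We have not determined the constants in the exponents, and we do not claim that Theorem~\ref{thm:main} is tight when $k<w^C$ or $\eps<2^{-k/w}$. Like the reduction in \cite{AKRZ}, ours uses non-malleable edges. Instances in which every edge is malleable may admit faster algorithms.
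\end{remark}

\begin{thebibliography}{99}
\bibitem{Ag} R.~Agrawal. Coin theorems and the Fourier expansion. arXiv:1906.03743, 2019.
\bibitem{Am} K.~Amano. Bounds on the size of small depth circuits for approximating majority. In \emph{ICALP}, 2009.
\bibitem{AKRZ} E.~R. Arunachaleswaran, S.~Kannan, A.~Roth, and J.~Ziani. Pipeline interventions. arXiv:2002.06592, 2020. Also in \emph{ITCS}, 2021, and \emph{Mathematics of Operations Research}, 2022.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms}, 1980.
\bibitem{BV} J.~Brody and E.~Verbin. The coin problem and pseudorandomness for branching programs. In \emph{FOCS}, 2010.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 2001.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 2001.
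\bibitem{LSSTV} N.~Limaye, K.~Sreenivasaiah, S.~Srinivasan, U.~Tripathi, and S.~Venkitesh. A fixed-depth size-hierarchy theorem for $\mathrm{AC}^0[\oplus]$ via the coin problem. arXiv:1809.04092, 2018.
\bibitem{LGM} C.~Lusena, J.~Goldsmith, and M.~Mundhenk. Nonapproximability results for partially observable Markov decision processes. \emph{Journal of Artificial Intelligence Research}, 2001.
\bibitem{OW} R.~O'Donnell and K.~Wimmer. Approximation by DNF: Examples and counterexamples. In \emph{ICALP}, 2007.
\bibitem{PT} C.~H. Papadimitriou and J.~N. Tsitsiklis. The complexity of Markov decision processes. \emph{Mathematics of Operations Research}, 1987.
\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{FOCS}, 2000.
\bibitem{St} J.~Steinberger. The distinguishability of product distributions by read-once branching programs. In \emph{CCC}, 2013.
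\bibitem{SVW} T.~Steinke, S.~Vadhan, and A.~Wan. Pseudorandomness and Fourier growth bounds for width 3 branching programs. arXiv:1405.7028, 2014.
\bibitem{TZ} G.~Tsaggouris and C.~Zaroliagis. Multiobjective optimization: Improved FPTAS for shortest paths and non-linear objectives with applications. \emph{Theory of Computing Systems}, 2009.
\bibitem{WKR} W.~Wiesemann, D.~Kuhn, and B.~Rustem. Robust Markov decision processes. \emph{Mathematics of Operations Research}, 2013.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:perturb}}\label{app:perturb}

A \emph{program} of width $w$ and length $n$ consists of maps $\varphi_t^0,\varphi_t^1:[w]\to[w]$ for $t\in[n]$, a start state $j$, and a reward $R\in[0,1]^w$. It computes the function $f(x)=R(\varphi_n^{x_n}\circ\dots\circ\varphi_1^{x_1}(j))$. For uniformly random $x\in\{0,1\}^n$, put
\[
I_t(f)=\E[f\mid x_t=1]-\E[f\mid x_t=0],\qquad I(f)=\sum_tI_t(f).
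\]
Let $\xi(n,w)$ be the largest value of $I(f)$ over programs of width $w$ and length at most $n$. Exchanging the labels $0$ and $1$ shows that $|I(f)|\le\xi(n,w)$. Also $\xi(0,w)=\xi(n,1)=0$.

We use the following fact repeatedly. If we fix the coordinates outside a set $T$, we obtain a program of length $|T|$. If the fixed values are uniformly random, the expectation of $I$ for this program is $\sum_{t\in T}I_t(f)$.

\begin{claim}\label{clm:xi}
For all $n,w\ge1$, we have $\xi(n,w)\le(9+2(\log n)/w)^{2w}$.
\end{claim}

\begin{proof}
We follow the argument of \cite[Appendix B]{SVW}, which builds on \cite{BV,St}. The only change is that we recurse on the steps where the width fails to drop, instead of taking a union bound over them. Let $w\ge2$.

We first reduce to programs in which every step has a non-injective map. Let $v_t(i)$ be the expected reward from state $i$ after step $t$, and let $D_{t-1}$ be the distribution of the state before step $t$. Then
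\[
I_t(f)=\sum_iD_{t-1}(i)\big(v_t(\varphi_t^1(i))-v_t(\varphi_t^0(i))\big).
\]
Exchanging $\varphi_t^0(i)$ and $\varphi_t^1(i)$ changes none of the vectors $v$ or $D$. So we can make all these differences nonnegative without decreasing $I$. If both maps of step $t$ are now bijections, the differences sum to zero over $i$, so they all vanish and $I_t=0$. Some way of fixing all such coordinates does not decrease $I$. This leaves a program of length $n'\le n$ of the required form.

Fix an integer $m\ge4$. The last $m-1$ coordinates contribute at most $m-1$ to $I$. Split the others into classes $T_1,\dots,T_m$ according to their residue modulo $m$. For a class $T_c$, fix all coordinates outside it at random. Call $t\in T_c$ \emph{narrow} if one of the fixed maps at steps $t+1,\dots,t+m-1$ is non-injective, and \emph{wide} otherwise. The number $N_c$ of wide coordinates satisfies $N_c<n$ and $\E N_c\le n2^{1-m}$.

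Given the fixed values, the wide coordinates contribute at most $\xi(N_c,w)$. To bound the contribution of the narrow ones, fix the wide coordinates as well. The state before the first narrow step is then determined. The state before each later narrow step lies in the image of a fixed non-injective map, and so does the final state. After relabeling, this is a program of width $w-1$. Hence
\[
I(f)\le m+m\,\xi(n,w-1)+\sum_{c=1}^m\E\,\xi(N_c,w).
\]

Let $s=\log(2m)/(m-1)\in(0,1]$ and $K_w=(2m+1)^{w-1}-1$. We prove that $\xi(n,w)\le K_wn^s$, by induction on $w$ and then on $n$. By Jensen's inequality, $\E N_c^s\le(n2^{1-m})^s=n^s/(2m)$. So
\[
I(f)\le m(1+K_{w-1})n^s+\tfrac12K_wn^s\le K_wn^s ,
\]
where the last step uses $2m(2m+1)^{w-2}\le K_w$.

Finally, choose $m=1+\max\{3,\lceil(\log n)/w\rceil\}$. Then $n^s\le(2m)^w$ and $2m+1\le9+2(\log n)/w$, which proves the claim.
\end{proof}

We now prove the lemma. Let $Y_t=(A_t'-A_t)/\theta$. The columns of $Y_t$ sum to zero, and $|Y_t|\le A_t$ entrywise. For $z\in[0,\theta]$, let
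\[
\Phi(z)=R^\top(A_n+zY_n)\cdots(A_1+zY_1)e_j .
\]
The matrices $X_t^1=A_t+(z+\frac12)Y_t$ and $X_t^0=A_t+(z-\frac12)Y_t$ are stochastic. Their average is $A_t+zY_t$ and their difference is $Y_t$. Therefore $\Phi'(z)=I(f)$, where $f(x)=R^\top X_n^{x_n}\cdots X_1^{x_1}e_j$.

Every stochastic matrix is the expectation of the matrix of a random map $[w]\to[w]$. Sampling these maps independently expresses $f$ as an average of functions computed by programs. Since $I$ is linear, $|\Phi'(z)|\le\xi(n,w)$. Integrating over $[0,\theta]$ and applying Claim~\ref{clm:xi} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:base}}\label{app:base}

We begin with the usual encoding of 3-SAT as subset sum. Assume that every clause has exactly three literals, allowing repetitions. Add two slack bits per clause, for a total of $n_0\le5N$ bits. The \emph{residual} of a clause is its number of true literals, plus its two slack bits, minus $3$. It lies in $\{-3,\dots,2\}$. The formula is satisfiable if and only if some $x\in\{0,1\}^{n_0}$ makes all residuals zero.

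Split the clauses into $\kappa$ groups of size at most $g=\lceil N/\kappa\rceil$. Let $E_j(x)$ be the sum of the residuals in group $j$, weighted by $1,4,4^2,\dots$. A nonzero residual is not divisible by $4$, so $E_j(x)=0$ exactly when all residuals in the group vanish. We can write $E_j(x)=\sum_ta_{j,t}(x_t)$, where the $a_{j,t}(b)$ are integers of absolute value at most $H=4^{g+1}$.

The network has $2\kappa$ rejecting states $(j,\pm)$ and one absorbing accepting state. An initial step moves to a uniformly random rejecting state. At the step that reads $x_t$, the chain stays in state $(j,\pm)$ with probability
\[
2^{-(1\pm a_{j,t}(x_t)/H)/n_0},
\]
and otherwise moves to the accepting state. The probability of rejection is
\[
\frac1{2\kappa}\sum_{j=1}^\kappa\cosh\Big(\frac{E_j(x)\ln2}{n_0H}\Big).
\]
This equals $1/2$ if all the $E_j(x)$ vanish. Otherwise it is at least $1/2+\beta$, where $\beta=1/(9\kappa n_0^2H^2)$, because $\cosh z\ge1+z^2/2$ and $(\ln2)^2/4>1/9$.

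Finally, round each staying probability down to a nonnegative rational of polynomial size, changing it by at most $\beta/(2n_0)$. This raises every acceptance probability by an amount between $0$ and $\beta/2$. \qed

\subsection{Proof of Lemma~\ref{lem:amplify}}\label{app:amplify}

Consider a network of width $q$, length $n$ and value $p$. Run $r$ copies of it in sequence, on separate input bits. After each copy, add a step that sends the accepting states to the start state and the rejecting states to a new absorbing state. Accept if this new state is never reached. The result, the AND of $r$ copies, has width $q+1$, length $r(n+1)$ and value $p^r$. Exchanging the roles of acceptance and rejection gives the OR of $r$ copies, with value $1-(1-p)^r$. One further step can multiply the value by any given rational in $[0,1]$.

Let $\chi(z)=1-(1-z2^{-\lambda})^{2^\lambda}$. Then $1-1/e\le\chi(1)\le1$, and $\chi'\ge1/e$ on $[0,1]$. One \emph{level} of amplification takes the AND of $\lambda$ copies, then the OR of $2^\lambda$ copies of the result, and then multiplies by $1/(2\chi(1))$. It adds two to the width, and multiplies the length by at most $4\lambda2^\lambda\le4^\lambda$. It maps the value $p$ to
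\[
\psi(p)=\frac{\chi((2p)^\lambda)}{2\chi(1)} .
\]
The function $\psi$ is increasing, and $\psi(1/2)=1/2$. If $p\le(1-b)/2$, then $z=(2p)^\lambda\le e^{-\lambda b}\le1-\frac12\min\{1,\lambda b\}$. Hence
\[
2\psi(p)\le1-\frac{1-z}{e}\le1-\frac{\min\{1,\lambda b\}}6 .
\]
By induction, $j$ levels turn a value of at most $(1-\beta)/2$ into a value of at most
\[
\tfrac12\big(1-\min\{1/6,(\lambda/6)^j\beta\}\big).
\]
So after $d$ levels, the value is at least $1/2$ in the first case of the lemma and at most $5/12$ in the second.

To finish, take the AND of $35$ copies and then the OR of $5\cdot2^{35}$ copies. The value becomes at least $1-e^{-5}>0.99$ in the first case, and at most $5(5/6)^{35}<0.01$ in the second. \qed

\end{document}
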